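\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\newtheorem*{cpt}{Compactness Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{introdefin}{Definition}
\newtheorem*{rem*}{Remark}

\title[Bounded curvature and volume on three-manifolds]{Disconnectedness and local minima for metrics of bounded curvature and volume on three-manifolds}
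\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that on every closed orientable three-manifold, and for every large $V$, the Riemannian metrics with sectional curvature in $[-1,1]$ and volume at most $V$ form infinitely many connected components modulo diffeomorphisms. On the components that we find, the infimum of the volume is a sum of volumes of hyperbolic knot complements. The proof rests on a sharp volume inequality for hyperbolic pieces cut off by thin tori, which may be compressible.

As an application, the diameter has infinitely many local minima in this class, and their number grows at least exponentially with the value. This answers, under an additional volume bound, a question that Nabutovsky and Weinberger left open in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
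Let $M$ be a closed, connected, orientable three-manifold. We study the sublevel sets
\[
  \RR(M,V):=\{\,g \text{ a smooth metric on } M:\quad |K_g|\le 1,\ \ \vol(M,g)\le V\,\},
\]
where $K_g$ is the sectional curvature. The infimum of those $V$ for which $\RR(M,V)$ is nonempty is Gromov's \emph{minimal volume} of $M$ \cite{Gr}. We show that all high sublevel sets fall apart into infinitely many pieces, even when $M$ is the sphere.

Disconnectedness of this kind is well known in higher dimensions. A.~Nabutovsky \cite{Na} proved that on a closed manifold of dimension at least five, the Riemannian structures of unit volume and injectivity radius at least $\eps$ form a disconnected set for all small $\eps$. Nabutovsky and S.~Weinberger \cite[Theorems~A and~B]{NW} showed, in the same dimensions, that the diameter on the space of metrics with $|K|\le1$ has disconnected sublevel sets and infinitely many very deep local minima. B.~Lishak and Nabutovsky \cite{LN1,LN2} obtained results of both types in dimension four. These proofs use presentations of the trivial group that are impossible, or extremely hard, to recognise.

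That mechanism is not available in dimension three. Nabutovsky and Weinberger observe in the introduction of \cite{NW} that their theorems are false there as stated. They leave open whether the disconnectedness and the local minima survive when the claim about depth is dropped. We prove the disconnectedness for the volume functional, and deduce it for the diameter on $\RR(M,V)$. Our components are separated in the following strong sense.

\begin{introdefin}[\textbf{basins}]
Two metrics $g,\tilde g$ on $M$ are \emph{adjacent} if $\frac14 g\le \phi^*\tilde g\le 4g$ for some diffeomorphism $\phi$. A \emph{basin} of $\RR(M,V)$ is a class of the equivalence relation on $\RR(M,V)$ generated by adjacency. The \emph{floor} of a basin is the infimum of the volume on it.
\end{introdefin}

Basins are invariant under diffeomorphisms, and they are open and closed in $\RR(M,V)$ for the $C^0$ topology. Each basin is therefore a union of connected components, both before and after dividing by the diffeomorphism group.

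\begin{introthm}[\textbf{infinitely many components}]\label{thm:main}
For every $M$ there is a number $V_0(M)$ such that $\RR(M,V)$ has infinitely many basins for each $V\ge V_0(M)$.
\end{introthm}

The basins are distinguished by their floors, which we compute exactly. By the volume of a hyperbolic knot we mean that of the complete hyperbolic metric on its complement.

\begin{introthm}[\textbf{basins with prescribed floor}]\label{thm:floor}
For every $\Lambda>0$ there is $\delta=\delta(\Lambda)>0$ with the following property. Let $m\ge2$, let $k_1$ be a hyperbolic knot in $M$, and let $k_2,\dots,k_m$ be hyperbolic knots in $S^3$. Suppose that each has volume at most $\Lambda$, and let $v$ be the sum of their volumes. Then $\RR(M,V)$ has a basin with floor $v$ for every $V\in(v,v+\delta]$.
\end{introthm}

It is important for Theorem~\ref{thm:main} that $\delta$ does not depend on $m$. For $M=S^3$, the case $m=2$ already gives infinitely many basins at $V=5.6937\ldots$, the sum of the volumes of the figure-eight knot and the Whitehead link.

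Fix $\alpha\in(0,1)$. Let $\overline\RR(M,V)$ be the space of isometry classes of those $C^{1,\alpha}$ metrics on $M$ that are $C^{1,\alpha}$ limits of elements of $\RR(M,V)$. As in \cite{NW}, we use the Gromov--Hausdorff topology, and local minima need not be strict.

\begin{introcor}[\textbf{local minima of the diameter}]\label{cor:diam}
Let $V\ge V_0(M)$. Then the diameter has infinitely many local minima on $\overline\RR(M,V)$, and their values are unbounded. For all large $x$, at least $e^{x/4}$ of them have diameter at most $x$.
\end{introcor}

\begin{rem*}
We cannot remove the volume bound from Corollary~\ref{cor:diam}, so the question of \cite{NW} for the unconstrained diameter remains open. The floors in Theorem~\ref{thm:floor} are not attained, and the constant $\delta$ is not explicit.
\end{rem*}

For surfaces, spaces of metrics with bounded curvature and area were studied by C.~Bavard and P.~Pansu \cite{BP}. A.~Song \cite{So} studies the infimum of the volume on a closure of the set $\{|K|\le1\}$. In dimension three, G.~Perelman \cite{Pe} bounds the volume from below by that of the hyperbolic pieces in the geometric decomposition of $M$. I.~Agol, P.~Storm and W.~Thurston \cite{AST} extended his bound to manifolds with minimal boundary by doubling, and we shall use their method. For $M=S^3$ Perelman's bound is zero, as is the minimal volume. The hyperbolic pieces in this paper do not come from the geometric decomposition; it is the two-sided curvature bound that keeps them in place.

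\subsection{The plan of the proofs and two general results}
One can close up the cusps of several knot complements so as to obtain $M$, keeping $|K|\le1$ and adding very little volume. The task is to show that nearby metrics cannot have smaller volume than the knot complements together. Cutting off a cusp at a torus of area $a$ could save a volume of order $a$. However, under a two-sided curvature bound, a torus of very small diameter lies in a very long neck, and the neck costs more than was saved. The following notions make this precise. Distances and diameters are measured in $M$ unless another metric is indicated.

\begin{introdefin}[\textbf{waists and systems}]\label{def:system}
Let $g$ be a metric on $M$ and let $L\ge1$.
\begin{enumerate}
\item[(i)] An \emph{$L$-waist} is a smoothly embedded separating torus $T\subset M$ with $\diam T<e^{-2L}$, such that each side of $T$ contains a point at distance greater than $L$ from $T$.
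\item[(ii)] A \emph{system} consists of $m\ge2$ disjoint compact connected domains $U_1,\dots,U_m\subset M$, each bounded by a single torus. We require that the interior of $U_j$ admit a complete hyperbolic metric of finite volume $v_j$, and that the closure of $M\setminus\bigcup_jU_j$ not be diffeomorphic to $\T^2\times[0,1]$. We put $v=\sum_j v_j$.
\item[(iii)] An \emph{$L$-system} for $g$ is a system in which each $\partial U_j$ is an $L$-waist. It is \emph{tight} if $\vol B(x,1)>e^{-7L}$ for all $x\in\bigcup_j\partial U_j$.
\end{enumerate}
\end{introdefin}

The numbers $v_j$ are topological invariants of the $U_j$. No relation between $g$ and the hyperbolic metrics is assumed.

\begin{introthm}[\textbf{volume inequality}]\label{thm:vol}
There is an absolute constant $L_0$ such that, if $|K_g|\le1$ and $g$ has an $L$-system with $L\ge L_0$, then $\vol(M,g)>v$ and
\[
  \int_M \max_{\Pi\subset T_xM}\big(K_g(\Pi)+1\big)\,d\vol(x)\le 6\,\big(\vol(M,g)-v\big).
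\]
\end{introthm}

A metric whose volume is close to $v$ is thus almost hyperbolic. A compactness argument then finds better waists inside its cusps, with enough room to survive a bilipschitz change of the metric. This step is similar in spirit to R.~Hamilton's proof that hyperbolic pieces persist under the Ricci flow \cite{Ha}.

\begin{introthm}[\textbf{stability of tight systems}]\label{thm:stab}
For every $\Lambda>0$ there are $L=L(\Lambda)\ge L_0$ and $\delta=\delta(\Lambda)>0$ with the following property. Suppose that $|K_g|\le1$, that $g$ has a tight $L$-system with all $v_j\le\Lambda$, and that $\vol(M,g)\le v+\delta$. Then some ambient isotopic system is a tight $L$-system for every metric $\tilde g$ with $\frac14g\le\tilde g\le4g$.
\end{introthm}

Section~\ref{sec:prelim} collects the known results that we need. Theorems~\ref{thm:vol} and~\ref{thm:stab} are proved in Sections~\ref{sec:vol} and~\ref{sec:stab}. In Section~\ref{sec:constr} we construct metrics with tight systems and prove Theorem~\ref{thm:floor}. Theorem~\ref{thm:main} and Corollary~\ref{cor:diam} follow in Section~\ref{sec:count}.

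\begin{rem*}
The symbols $c$ and $C$ stand for positive constants that may differ from one occurrence to the next. They are absolute unless we say otherwise. Constants with an index are fixed once they have been introduced.
\end{rem*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Scalar curvature and hyperbolic volume}
Write $\scal_-=\max(-\scal,0)$. For a compact Riemannian three-manifold $(X,g)$ set
\[
  \SC(X,g):=\int_X(\scal_-/6)^{3/2}\,d\vol .
\]
If $X$ is closed and orientable, let $V_{\rm hyp}(X)$ be the total volume of the hyperbolic pieces in its geometric decomposition. Perelman's inequality \cite{Pe}, as stated in \cite[Theorem~3.1]{AST}, says that $\vol(X,g)\,(\max\scal_-/6)^{3/2}\ge V_{\rm hyp}(X)$ for every metric $g$. We use its standard integral form
\begin{equation}\label{eq:perelman}
  \SC(X,g)\ge V_{\rm hyp}(X).
\end{equation}
To obtain \eqref{eq:perelman}, apply Perelman's inequality to a Yamabe minimiser $\hat g$ conformal to $g$; see \cite{LP}. Its scalar curvature is constant, and $\scal_{\hat g}\vol(X,\hat g)^{2/3}$ is the Yamabe constant of $g$. By H\"older's inequality this constant is at least $-\|(\scal_g)_-\|_{L^{3/2}}$.

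If $|K_g|\le1$, we define the \emph{defect} of a set $A$ by
\[
  \Delta(A):=\int_A\rho\,d\vol,\qquad \rho:=1-(\scal_-/6)^{3/2}\in[0,1].
\]
Every sectional curvature satisfies $\scal\ge 2K-4$. Where $\scal\le0$, this gives $K+1\le3(1-\scal_-/6)\le3\rho$, and elsewhere $\rho=1$. Hence
\begin{equation}\label{eq:rho}
  0\le K+1\le3\rho .
\end{equation}

\subsection{Compactness}
We use the Cheeger--Gromov theorem in the following form; see \cite{An} and \cite[Chapter~11]{Pet}.

\begin{cpt}
Let $(X_i,g_i,x_i)$ be pointed Riemannian three-manifolds with $|K|\le1$ and $\inf_i\vol B(x_i,1)>0$. Suppose that $B(x_i,r_i)$ has compact closure for some $r_i\to\infty$. Then a subsequence converges to a complete Riemannian manifold in the pointed $C^{1,\alpha}$ topology, and weakly in $W^{2,p}$, $p<\infty$, in harmonic charts.
\end{cpt}

If in addition $\Delta(B(x_i,r))\to0$ for every $r$, then the limit is hyperbolic. Indeed, by \eqref{eq:rho} it solves $\operatorname{Ric}=-2g$ weakly in harmonic charts, so it is smooth and has curvature $-1$.

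\subsection{Waists and necks}

\begin{lem}\label{lem:top}
Let $P\subset M$ be an open set diffeomorphic to $\T^2\times\R$ with $\diam P\le L$, and let $T\subset P$ be an $L$-waist. Then the two ends of $P$ lie on different sides of $T$, and an isotopy with compact support in $P$ takes $T$ to a level torus. Two disjoint $L$-waists in $P$ cobound a copy of $\T^2\times[0,1]$ in $P$.
\end{lem}

\begin{proof}
If both ends were on the same side of $T$, the other side would be contained in $P$. It would then have no point at distance greater than $L$ from $T$. So $T$ separates the ends, and $[T]\neq0$ in $H_2(P)$. Compressing $T$ would give a sphere in the same class, which is impossible because $\pi_2(P)=0$. Thus $T$ is incompressible. The remaining claims follow from the classification of incompressible surfaces in a product \cite[Section~3]{Wa}.
\end{proof}

\begin{defin}\label{def:neck}
A \emph{neck of radius $R\ge2$} is an open set $N\subset M$ identified with $\T^2\times(-R,R)$, together with a metric $g'=dt^2+h_t$ on it, such that each $h_t$ is translation invariant and
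\begin{equation}\label{eq:neck}
  \tfrac12g\le g'\le2g,\qquad |\nabla^g-\nabla^{g'}|_g\le1,\qquad
  |\partial_th_t|_{h_t}\le C_0,\qquad \diam(\T^2,h_0)\le1 .
\end{equation}
Here $C_0$ is the absolute constant provided by the next proposition. We write $N[a,b]=\{a\le t\le b\}$. The neck is \emph{around} a waist $T$ if $T$ meets $\{t=0\}$.
\end{defin}

The next statement is a special case of the structure theory of collapse with bounded curvature, due to K.~Fukaya \cite{Fu} and to J.~Cheeger, Fukaya and M.~Gromov \cite{CFG}.

\begin{prop}[\textbf{existence of necks}]\label{prop:neck}
There is an absolute constant $C_0$, and for every $R\ge2$ a number $L_1(R)\ge5R$, with the following property. If $|K_g|\le1$ and $L\ge L_1(R)$, then there is a neck of radius $R$ around every $L$-waist.
\end{prop}

\begin{proof}
Consider $L^i$-waists $T_i\subset(M_i,g_i)$ with $L^i\to\infty$, and points $x_i\in T_i$. It suffices to find necks along a subsequence. We may assume that $(M_i,x_i)$ converges in the pointed Gromov--Hausdorff sense to an Alexandrov space $(X,x)$ of curvature at least $-1$. The two sides of $T_i$ converge to unbounded sets $X^\pm$ that cover $X$, and
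\[
  d(y,z)=d(y,x)+d(x,z)\qquad\text{for } y\in X^+,\ z\in X^-.
\]
Geodesics in $X$ do not branch, so each of $X^\pm$ has exactly one point at each distance from $x$. Hence $X$ is a line.

We now apply \cite[Theorems~1.3 and~1.7, Sections~2--4]{CFG}, with the accuracy parameter there fixed at $1/10$. For large $i$, a region containing $B(x_i,3R)$ fibres over an interval, and the fibres are infranilmanifolds whose diameters tend to zero. The region carries a metric $g'$ that is invariant under the nilpotent Killing structure of the fibres, satisfies the first two conditions in \eqref{eq:neck}, and has $|K_{g'}|\le C$.

The fibres are two-sided surfaces in an orientable manifold. So they are tori, and the Killing structure consists of their translations. The normal exponential map of the fibre through $x_i$ brings $g'$ into the form $dt^2+h_t$ for $|t|\le R+1$. On this interval the shape operator $\frac12h_t^{-1}\partial_th_t$ solves a Riccati equation with bounded curvature term. Therefore it is bounded by an absolute constant for $|t|\le R$.
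\end{proof}

We record three consequences of \eqref{eq:neck}. Let $N$ be a neck of radius $R$ around an $L$-waist $T$, where $L\ge5R$. First, $T\subset\{|t|<\frac12\}$ and
\begin{equation}\label{eq:diamN}
  \diam N\le\sqrt2\,(2R+1)<5R,
\end{equation}
so Lemma~\ref{lem:top} applies to $N$. Second, $T$ meets every segment $\{p\}\times(-R,R)$, since it separates the ends. Shortest geodesics between points of $T$ stay in $N[-1,1]$. Projecting them to $\T^2$, we get
\begin{equation}\label{eq:diamh}
  \diam(\T^2,h_0)\le C\diam T,\qquad\text{and hence}\qquad \vol N\le C(R)\,e^{-4L}.
\end{equation}
Third, the volume of $N[s-1,s]$ is comparable, up to an absolute factor, to the area of any level torus $\{t=s'\}$ with $|s'-s|\le2$.

\section{The volume inequality}\label{sec:vol}

Throughout this section $|K_g|\le1$. We first estimate the loss caused by cutting along a level of a neck, using the doubling argument of \cite{AST}.

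\begin{lem}[\textbf{the cost of a cut}]\label{lem:cut}
There is an absolute constant $C_1\ge1$ with the following property. Let $U\subset M$ be a compact domain whose interior admits a complete hyperbolic metric of finite volume $v_U$. Suppose that $\partial U=\{t=s\}$ and $N[s-1,s]\subset U$ for a neck $N$ of radius $R$ and some $s\in[1,R)$. Then
\[
  \vol U\ge v_U+\Delta(U)-C_1\vol N[s-1,s].
\]
\end{lem}

\begin{proof}
By \eqref{eq:neck}, the function $t$ satisfies $\frac12\le|\nabla t|^2\le2$ and $|\nabla^2t|\le C$ with respect to $g$. In particular the mean curvature $H$ of $\partial U$, taken with respect to the outer normal, satisfies $|H|\le C$.

Fix a smooth function $\psi$ on $\R$ that vanishes on $(-\infty,-1]$, with $\psi(0)=0$ and with $\psi'(0)$ a large absolute constant. Let $\hat g=e^{2\psi(t-s)}g$ on $N[s-1,s]$, and $\hat g=g$ on the rest of $U$. The new mean curvature of $\partial U$ is $H+2\psi'(0)|\nabla t|>0$. On $N[s-1,s]$, the scalar curvature of $\hat g$ and the conformal factor are bounded by absolute constants. Hence
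\[
  \SC(U,\hat g)\le\vol U-\Delta(U)+C_1\vol N[s-1,s].
\]

Let $DU$ be the double of $(U,\hat g)$. Since $\partial U$ is mean convex, P.~Miao's smoothing applies; see \cite[Proposition~3.1]{Mi} and \cite[Section~4]{AST}. It gives smooth metrics on $DU$ that converge uniformly to the doubled metric, agree with it outside shrinking neighbourhoods of $\partial U$, and have scalar curvature bounded below uniformly. Along this sequence $\SC$ tends to $2\,\SC(U,\hat g)$. The torus $\partial U$ is incompressible in $DU$, so $V_{\rm hyp}(DU)=2v_U$. The lemma follows from \eqref{eq:perelman}.
\end{proof}

Put $\eta=1/(2C_1)$. The next lemma says that a neck pays for a cut unless it narrows.

\begin{lem}[\textbf{a cheap cut or a thinner waist}]\label{lem:dich}
There are absolute constants $R_0\ge2$ and $L_2\ge15R_0$ with the following property. Let $N$ be a neck of radius $3R_0$ around an $L$-waist $T$, where $L\ge L_2$. Then for some $s\in[1,R_0]$ at least one of the following holds:
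\begin{enumerate}
\item[(A)] $\vol N[s-1,s]\le\eta\,\big(\Delta(N[-R_0,s])+\vol N[s,2R_0]\big)$;
\item[(B)] the torus $\{t=s\}$ has diameter at most $\frac12\diam T$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose not. Then for every integer $i\ge2$ there is a counterexample $(M_i,g_i,T_i,N_i)$ with $R_0=i$ and $L\ge15i$.

\smallskip\noindent\emph{Step 1: exponential decay.}
Let $a_i(s)=\vol N_i[s-1,s]$ and $W_i(s)=\vol N_i[s,2i]$. Since (A) fails, $a_i(s)>\eta W_i(s)$ for $s=1,\dots,i$. Therefore
\[
  W_i(s-1)=a_i(s)+W_i(s)>(1+\eta)W_i(s),\qquad W_i(0)\le(1+\eta^{-1})\,a_i(1).
\]
As $a_i(s)\le W_i(s-1)$, we obtain
\begin{equation}\label{eq:decay}
  a_i(s)\le C(1+\eta)^{-s}a_i(1)\qquad\text{for } s=1,\dots,i .
\end{equation}
The failure of (A) at $s=i$ now gives
\begin{equation}\label{eq:smalldefect}
  \Delta(N_i[-i,i])\le \eta^{-1}a_i(i)\le C(1+\eta)^{-i}a_i(1).
\end{equation}

\smallskip\noindent\emph{Step 2: the limit of the universal covers.}
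Lift $g_i$ and $g_i'$ to $\R^2\times(-i,i)$, using linear coordinates in which $h_0$ is Euclidean. The deck group is a lattice $\Gamma_i\subset\R^2$. By \eqref{eq:diamh}, it has a fundamental domain whose diameter tends to zero.

By \eqref{eq:neck}, on each slab $\{|t|\le r\}$ the metrics $g_i$ are uniformly positive definite and bounded in $C^1$. A subsequence converges locally uniformly to a continuous metric $g_\infty$ on $\R^3$. This metric is complete, because $t$ is Lipschitz and $g_\infty$ is comparable to the Euclidean metric on each slab. It is invariant under all translations of $\R^2$, because the $\Gamma_i$ become dense.

A fixed compact set $Q\subset\R^3$ is covered by at most $C(Q)/a_i(1)$ fundamental domains of $\Gamma_i$. By \eqref{eq:smalldefect}, the defect of $Q$ with respect to $g_i$ tends to zero. The lifted metrics do not collapse, so the Compactness Theorem and the remark after it show that $(\R^3,g_\infty)$ is isometric to $\Hyp^3$.

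\smallskip\noindent\emph{Step 3: the neck narrows.}
The translations give a continuous injective homomorphism $\R^2\to\mathrm{PSL}_2(\mathbb C)$. A connected abelian subgroup of $\mathrm{PSL}_2(\mathbb C)$ is parabolic or is conjugate into $\mathbb C^*$, and $\R^2$ admits no continuous injective homomorphism into $\mathbb C^*$. So the planes $\{t=s\}$ are concentric horospheres. As quadratic forms on $\R^2$, their metrics are therefore proportional:
\[
  g_\infty|_{\{t=s\}}=\lambda(s)^2\,g_\infty|_{\{t=0\}} .
\]
The ratio of the areas of the tori $\{t=s\}$ and $\{t=0\}$ in $N_i$ tends to $\lambda(s)^2$. Thus \eqref{eq:decay} gives $\lambda(s)^2\le C(1+\eta)^{-s}$ for every positive integer $s$.

For fixed $s$ and large $i$, uniform convergence on a fundamental domain yields $g_i|_{\{t=s\}}\le4\lambda(s)^2h_0$. By \eqref{eq:diamh}, the torus $\{t=s\}\subset N_i$ then has diameter at most $C\lambda(s)\diam T_i$. For $s$ large this is (B), a contradiction.
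\end{proof}

In view of \eqref{eq:rho}, Theorem~\ref{thm:vol} is contained in part (i) of the following statement. The other parts are needed in Section~\ref{sec:stab}.

\begin{prop}\label{prop:vol}
There are absolute constants $L_0$ and $C_2$ with the following property. Let $U_1,\dots,U_m$ be an $L$-system with $L\ge L_0$, and put $\sigma=\vol M-v$. Then there are disjoint compact domains $U_j'$, each containing $U_j$ in its interior, such that
\begin{enumerate}
\item[(i)] $\sigma>0$ and $\Delta(M)\le2\sigma$;
\item[(ii)] $\vol U_j'\le v_j+\sigma$;
\item[(iii)] $\vol B(y,1)\le C_2\sigma$ for $y\in\partial U_j'$;
\item[(iv)] $\vol B(y,1)\le C_2e^{-4L}$ for $y$ in the closure of $U_j'\setminus U_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=R_0$ and let $L_0=\max\{L_2,L_1(3R),L_1(50R)\}$.

\smallskip\noindent\emph{Step 1: different waists are far apart.}
We claim that in any $L$-system
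\begin{equation}\label{eq:apart}
  \dist(\partial U_j,\partial U_k)>30R\qquad\text{for } j\ne k .
\end{equation}
Otherwise a neck $N$ of radius $50R$ around $\partial U_j$ contains $\partial U_k$. By Lemma~\ref{lem:top} the two tori cobound a product $P\subset N$. Among the three regions into which they divide $M$, only the closure of $M\setminus(U_j\cup U_k)$ has both tori in its boundary. So this closure is $P$. A third domain $U_l$ would lie in $N$, which has diameter less than $L$; then $\partial U_l$ would not be an $L$-waist. Hence $m=2$ and the complement of the system is a product, contrary to Definition~\ref{def:system}.

\smallskip\noindent\emph{Step 2: moving the waists outwards.}
Choose a neck $N_j$ of radius $3R$ around each $\partial U_j$, with its negative end in $U_j$. By \eqref{eq:diamN} and \eqref{eq:apart}, the sets $U_j\cup N_j$ are pairwise disjoint.

Suppose that (B) holds in $N_j$ for some $s$. Replace $U_j$ by $U_j\cup N_j[-1,s]$. By Lemma~\ref{lem:top}, the result is an ambient isotopic system. The new boundary $\{t=s\}$ is again an $L$-waist. Indeed, its diameter has decreased, its inner side contains the old $U_j$, and its outer side contains some $U_k$ with $k\neq j$. Each of these two domains has a point at distance greater than $L$ from its own boundary, and hence from the new torus. This is where we use $m\ge2$.

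Choose a neck around the new waist and repeat as long as (B) occurs for some $j$. Each step halves the diameter of one waist. A waist cannot lie in an embedded geodesic ball of radius less than $\frac12$, since one of its sides would then lie in that ball. So the diameters of waists in $(M,g)$ have a positive lower bound, and the process stops. We obtain an $L$-system $\tilde U_j\supset U_j$ with necks $N_j$ in each of which (A) holds, say for $s=s_j$.

\smallskip\noindent\emph{Step 3: adding up.}
Put
\[
  U_j'=\tilde U_j\cup N_j[-1,s_j],\qquad Z_j=N_j[s_j,2R],\qquad \sigma_j=\Delta(U_j')+\vol Z_j>0 .
\]
The sets $U_j'\cup Z_j$ are pairwise disjoint, and $U_j'$ is diffeomorphic to $U_j$. Since $N_j[-R,s_j]\subset U_j'$, alternative (A) gives
\begin{equation}\label{eq:cheap}
  C_1\vol N_j[s_j-1,s_j]\le\tfrac12\sigma_j .
\end{equation}
By Lemma~\ref{lem:cut},
\begin{equation}\label{eq:piece}
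  \vol(U_j'\cup Z_j)\ge v_j+\tfrac12\sigma_j .
\end{equation}
Let $Y$ be the complement of all these sets. Summing \eqref{eq:piece} and using $\rho\le1$, we find
\[
  \sigma\ge\tfrac12\sum_j\sigma_j+\vol Y\ge\tfrac12\Delta(M).
\]
This proves (i) and shows that $\sigma_j\le2\sigma$. Summing \eqref{eq:piece} over all indices other than $j$ gives (ii).

If $y\in\partial U_j'$, then $B(y,1)\subset N_j[s_j-2,s_j+2]$, so (iii) follows from \eqref{eq:cheap}. Finally, each point in the closure of $U_j'\setminus U_j$ lies in $N[-1,R]$ for one of the necks $N$ used in Step~2. Its unit ball is contained in $N$, so (iv) follows from \eqref{eq:diamh}.
\end{proof}

\section{Stability of tight systems}\label{sec:stab}

We recall the thick--thin decomposition \cite[Chapter~5]{Th}. There is an absolute $\eps_0\in(0,\frac12)$ such that, in a complete orientable hyperbolic three-manifold of finite volume, each component of $\{\inj<\eps_0\}$ is either a bounded tube around a closed geodesic or a \emph{cusp}
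\begin{equation}\label{eq:cusp}
  \big(\T^2\times(0,\infty),\ ds^2+e^{-2s}h\big).
\end{equation}
Here $h$ is flat and has systole $\mu=2\sinh\eps_0$. We call $s$ the \emph{height}.

\begin{lem}[\textbf{choice of $L$}]\label{lem:cusp}
For every $\Lambda>0$ there is $L=L(\Lambda)\ge L_0$ such that the following holds in every complete orientable hyperbolic three-manifold of volume at most $\Lambda$.
\begin{enumerate}
\item[(i)] A minimising ray along which $\vol B(\cdot,1)\le C_2e^{-4L}$ starts in a cusp, at a height $s_0>2$. The part $\T^2\times(s_0-1,s_0+1)$ of this cusp has diameter at most $L-1$.
\item[(ii)] Let $S$ be the torus at height $3L$ in a cusp. Then $\diam S\le\frac14e^{-2L}$, and $\vol B(x,\frac12)\ge16e^{-7L}$ for $x\in S$. The points of this cusp at heights $L/2$ and $6L$ have distance at least $5L/2$ from $S$.
\end{enumerate}
\end{lem}

\begin{proof}
The cusp \eqref{eq:cusp} has volume $\frac12\area(h)$. So $\area(h)\le2\Lambda$, and $\diam(\T^2,h)\le D:=\mu+2\Lambda/\mu$. The torus at height $s$ has diameter at most $De^{-s}$ and systole $\mu e^{-s}$. Hence $\vol B(x,\frac12)\ge ce^{-2s}$ at height $s$. Where $\inj\ge\eps_0$ we have $\vol B(x,1)\ge c$.

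For large $L$, a ray as in (i) therefore stays in $\{\inj<\eps_0\}$. Being unbounded, it lies in a cusp, and it starts at a height greater than $2$. The diameter bound in (i) holds once $L\ge D+3$.

The first two claims in (ii) hold once $e^L\ge4D$ and $ce^{L}\ge16$. The last holds because the height, extended by zero outside the cusp, is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Take $L$ from Lemma~\ref{lem:cusp}, and let $U_j'$ and $\sigma$ be as in Proposition~\ref{prop:vol}. We claim that there is $\delta=\delta(\Lambda)>0$ such that, if $\sigma\le\delta$, then an isotopy supported in the interior of $U_j'$ takes $\partial U_j$ to a torus $S_j$ with these properties:
\begin{equation}\label{eq:better}
\begin{gathered}
  \diam S_j<\tfrac12e^{-2L},\qquad \vol B(x,\tfrac12)>8e^{-7L}\ \text{ for } x\in S_j,\\
  \text{each side of $S_j$ has a point at distance greater than $2L$ from $S_j$.}
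\end{gathered}
\end{equation}
The theorem follows from the claim. The $U_j'$ are disjoint, so the isotopies can be performed simultaneously. Passing from $g$ to $\tilde g$ changes distances by a factor of at most $2$ and volumes by a factor of at most $8$. So \eqref{eq:better} says that the new system is a tight $L$-system for $\tilde g$.

If the claim is false, there are counterexamples $(M_i,g_i)$ with $\sigma_i\to0$. The manifolds and the numbers of domains may vary with $i$. In the $i$th counterexample, let $U_i\subset U_i'$ now denote a pair for which the claim fails, and put $T_i=\partial U_i$. Let $\gamma_i$ be a shortest geodesic from $T_i$ to $\partial U_i'$, and let $x_i\in T_i$ be its initial point. Note that $\gamma_i$ lies in the closure of $U_i'\setminus U_i$.

By tightness, $\vol B(x_i,1)>e^{-7L}$. By Proposition~\ref{prop:vol}(i), $\Delta(M_i)\to0$. So a subsequence of $(M_i,g_i,x_i)$ converges to a complete orientable hyperbolic manifold $(X,x)$. Let $\Phi_i$ be the almost isometric embeddings of larger and larger parts of $X$ that realise this convergence, with $\Phi_i(x)=x_i$.

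By Proposition~\ref{prop:vol}(iii), the volumes of unit balls centred on $\partial U_i'$ tend to zero. The Bishop--Gromov inequality then forces $\dist(x_i,\partial U_i')\to\infty$. Thus every ball of fixed radius about $x_i$ eventually lies in the interior of $U_i'$, and Proposition~\ref{prop:vol}(ii) gives $\vol X\le\Lambda$.

The geodesics $\gamma_i$ subconverge to a minimising ray from $x$. Along it, $\vol B(\cdot,1)\le C_2e^{-4L}$ by Proposition~\ref{prop:vol}(iv). By Lemma~\ref{lem:cusp}(i), the point $x$ lies in a cusp of $X$, at a height $s_0>2$. For large $i$, the set $\Phi_i\big(\T^2\times(s_0-1,s_0+1)\big)$ contains $T_i$ and has diameter at most $L$. By Lemma~\ref{lem:top}, $T_i$ is isotopic in this set to a level torus. Moving further along the cusp, we isotope it to
\[
  S_i=\Phi_i\big(\T^2\times\{3L\}\big).
\]
The whole isotopy takes place in a ball of fixed radius about $x_i$, hence in the interior of $U_i'$.

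In particular $S_i$ separates $M_i$. The image of a vertical segment from height $L/2$ to height $6L$ crosses $S_i$ once, so its endpoints lie on opposite sides. Lemma~\ref{lem:cusp}(ii) now shows that $S_i$ satisfies \eqref{eq:better} for large $i$, a contradiction.
\end{proof}

\section{Closing up the cusps}\label{sec:constr}

Let $k_1,\dots,k_m$ be as in Theorem~\ref{thm:floor}, and let $E_j$ be the exterior of $k_j$. We first place the $E_j$ in $M$.

Write $S^3=(D^2\times S^1)\cup(S^1\times D^2)$, and let $F$ be the first disc $D^2$ with $m$ open subdiscs removed. Then
\[
  G=(F\times S^1)\cup(S^1\times D^2)
\]
is the exterior of the trivial link with $m$ components. It is a connected sum of $m$ solid tori, whose meridians are circles $\{p\}\times S^1$ with $p\in\partial F$. Glue $E_j$ to the $j$th boundary torus of $G$, matching the meridian of $k_j$ with such a circle. The result is $M\#S^3\#\cdots\#S^3=M$. Since $\pi_1(G)$ is free, $G$ is not $\T^2\times[0,1]$. So $E_1,\dots,E_m$ is a system in $M$.

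The next lemma is an instance of the collapsing construction of Gromov \cite{Gr} and Cheeger--Gromov \cite{CG}. We give the details because we need a continuous family.

\begin{lem}\label{lem:constr}
There is a continuous path $(g_\tau)_{\tau\ge1}$ of metrics on $M$ with $|K|\le1$ and $\vol(M,g_\tau)=v+O(1/\tau)$. Up to height $\tau$ in its cusp, each $E_j$ carries the hyperbolic metric multiplied by $1+C/\tau$.
\end{lem}

\begin{proof}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
  f_\tau(s)=\exp\Big(-\int_0^s\chi(u/\tau)\,du\Big).
\]
Then $f_\tau(s)=e^{-s}$ for $s\le\tau$, and $f_\tau$ equals a constant $\eps_\tau\le e^{-\tau}$ for $s\ge2\tau$. Moreover $|f_\tau'/f_\tau|\le1$ and $|f_\tau''/f_\tau|\le1+C/\tau$.

\smallskip\noindent\emph{The hyperbolic pieces.}
In the cusp \eqref{eq:cusp} of the complement of $k_j$, replace $e^{-s}$ by $f_\tau(s)$ and cut at $s=2\tau+1$. The curvature operator has eigenvalues $-f_\tau''/f_\tau$ and $-(f_\tau'/f_\tau)^2$. We obtain a metric on $E_j$ with $|K|\le1+C/\tau$ and volume $v_j+O(\tau e^{-2\tau})$.

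\smallskip\noindent\emph{The two pieces of $G$.}
Each is the product of a circle and a compact surface. On the interior of the surface choose a complete metric whose ends are $ds^2+e^{-2s}d\theta^2$, $s\ge0$. Its curvature is bounded in absolute value by some $A\ge1$. On each end replace $e^{-s}$ by $f_\tau(s)$ and cut at $s=2\tau+1$. Multiply the metric by $A$, and take the product with a circle of length $\eps_\tau$. The result has $|K|\le1+C/\tau$ and volume $O(\eps_\tau)$.

\smallskip\noindent\emph{Gluing.}
Near each boundary torus, each of these metrics has the form $dr^2+\eps_\tau^2q$, where $q$ is flat and independent of $\tau$. We may take the gluing maps to be affine. For each of them, join the two flat metrics by a smooth path $(q_u)_{u\in[0,1]}$ of translation invariant metrics that is constant near its ends. Insert $\T^2\times[0,b]$ with the metric $dr^2+\eps_\tau^2q_{r/b}$. Its curvature does not depend on $\eps_\tau$ and is $O(b^{-2})$. So we can fix $b$, independently of $\tau$, such that $|K|\le1$ there. The inserted volume is $O(\eps_\tau^2)$.

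Finally multiply the whole metric by $1+C/\tau$. To obtain a continuous path on one manifold, identify the intervals $[0,2\tau+1]$ with $[0,3]$ by diffeomorphisms that depend smoothly on $\tau$ and are translations near the endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
Take $L$ and $\delta$ from Theorem~\ref{thm:stab}, and let $v<V\le v+\delta$. Let $\mathcal T$ be the set of metrics in $\RR(M,V)$ that have a tight $L$-system with hyperbolic volumes $v_1,\dots,v_m$. This set is invariant under diffeomorphisms, so by Theorem~\ref{thm:stab} it is a union of basins. By Theorem~\ref{thm:vol}, all its members have volume greater than $v$.

Choose $\tau_0\ge7L$ so large that, for all $\tau\ge\tau_0$, the factor $1+C/\tau$ is at most $2$ and $\vol(M,g_\tau)\le V$. By Lemma~\ref{lem:cusp}(ii), the tori at height $3L$ bound a tight $L$-system for each such $g_\tau$. Thus the path $(g_\tau)_{\tau\ge\tau_0}$ lies in a single basin contained in $\mathcal T$. Since $\vol(M,g_\tau)\to v$, this basin has floor $v$.
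\end{proof}

\section{Counting basins and local minima}\label{sec:count}

Let $J_n\subset S^3$ be the twist knot obtained by $1/n$ Dehn filling on one component of the Whitehead link, and let $w=3.6638\ldots$ be the volume of this link. By Thurston's Dehn filling theorem \cite{Th}, $J_n$ is hyperbolic for large $n$, the core of the filling is its shortest closed geodesic, and the marked shape of its cusp converges as $n\to\infty$. By W.~Neumann and D.~Zagier \cite{NZ}, the volume $w_n$ of $J_n$ and the length $\ell_n$ of the core satisfy
\begin{equation}\label{eq:NZ}
  w_n=w-\frac{\pi^2}{Q(n)}+O(n^{-4}),\qquad \ell_n=\frac{2\pi}{Q(n)}+O(n^{-4}),
\end{equation}
where $Q$ is a positive quadratic polynomial. In particular, $w_n$ is strictly increasing for large $n$ and tends to $w$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a theorem of R.~Myers \cite{My}, $M$ contains a hyperbolic knot $k_1$. Let $v_1$ be its volume, and put $\Lambda=\max\{v_1,w\}$ and $\delta=\delta(\Lambda)$. Choose large $p<q$ with $0<w_q-w_p<\delta/3$.

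For a fixed integer $l\geq1$, the numbers $aw_p+bw_q$ with integers $a,b\ge0$ and $a+b=l$ run from $lw_p$ to $lw_q$ in steps smaller than $\delta/3$. For large $l$, consecutive intervals $[lw_p,lw_q]$ overlap. Hence there is $V_0(M)$ such that, for every $V\ge V_0(M)$, we can choose $a,b\ge0$ with
\[
  V-\tfrac23\delta\le v_1+aw_p+bw_q+w\le V-\tfrac13\delta .
\]
For all large $n$, the number $u_n=v_1+aw_p+bw_q+w_n$ then lies in $[V-\delta,V-\frac13\delta]$. Apply Theorem~\ref{thm:floor} to $k_1$, to $a$ copies of $J_p$, to $b$ copies of $J_q$, and to $J_n$. We obtain a basin $\BB_n$ of $\RR(M,V)$ with floor $u_n$. These floors are distinct, and so are the basins.
\end{proof}

If $M=S^3$ and $k_1$ is the figure-eight knot, Theorem~\ref{thm:floor} applies to the pair $k_1,J_n$ with $V=v_1+w$ for all large $n$. This gives the value $5.6937\ldots$ stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:diam}]
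We keep the notation of the last proof. Constants may now depend on $M$ and $V$, but not on $n$.

\smallskip\noindent\emph{Step 1: each basin gives a local minimum.}
Let $d_n$ be the infimum of the diameter on $\BB_n$. Volumes on $\BB_n$ are at least $v_1$. By the Bishop--Gromov inequality and the Compactness Theorem, a minimising sequence subconverges, modulo diffeomorphisms, to a metric $\bar g_n\in\overline\RR(M,V)$ of diameter $d_n$.

Suppose that $\bar g_n$ is not a local minimum. Then there are metrics in $\overline\RR(M,V)$ of diameter less than $d_n$ that converge to $\bar g_n$ in the Gromov--Hausdorff sense. By approximation we may take them in $\RR(M,V)$. The limit is three-dimensional, so they do not collapse, and a subsequence converges uniformly to $\bar g_n$ modulo diffeomorphisms. Its late terms are adjacent to members of $\BB_n$ and hence belong to $\BB_n$. This contradicts the definition of $d_n$.

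In the same way, if $\bar g_n$ and $\bar g_{n'}$ are isometric, then $\BB_n$ and $\BB_{n'}$ contain adjacent metrics, so $n=n'$. Also $d_n\to\infty$. Otherwise the Compactness Theorem would produce adjacent metrics in two different basins.

\smallskip\noindent\emph{Step 2: an upper bound for $d_n$.}
The meridian of $J_n$ is the meridian of the unfilled component of the Whitehead link. So the gluing maps in Section~\ref{sec:constr} can be chosen independently of $n$. The marked cusp shapes converge, so the flat metrics in Lemma~\ref{lem:constr} stay in a compact set. Consequently the lengths of the inserted collars and the error $O(1/\tau)$ are uniform in $n$. Since $V-u_n\ge\delta/3$, one value of $\tau_0$ serves for all large $n$ in the proof of Theorem~\ref{thm:floor}.

Consider the metric $g_{\tau_0}\in\BB_n$. The thick part of the complement of $J_n$ is connected and has volume at most $\Lambda$, so its diameter is bounded. The truncated cusp and all the other pieces also have bounded diameter. It remains to consider the tubes in the complement of $J_n$. A tube of radius $r$ with a core of length $\ell\ge\ell_n$ has volume $\pi\ell\sinh^2r\le\Lambda$. By \eqref{eq:NZ}, $r\le\log n+C$. The final rescaling multiplies distances by at most $\sqrt2$. Therefore
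\[
  d_n\le\diam(M,g_{\tau_0})\le3\log n+C .
\]
For large $x$, there are thus at least $e^{x/4}$ values of $n$ with $d_n\le x$.
\end{proof}

\end{document}
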